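# The randomness complexity of private parity for all parameters

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

There are $k\ge3$ players with inputs $x_1,\dots,x_k\in\mathbb F_2^n$, and player $k$ must output $x_1+\dots+x_k$. For $1\le t\le k-2$, let $\mathcal R(k,t,n)$ be the least worst-case number of private random bits used by a zero-error protocol that is perfectly private against coalitions of at most $t$ players. Logarithms are base 2.

### Previous results

The main result of Kerenidis, Rosén and Urrutia [KRU] concerns *oblivious* zero-error protocols, whose communication pattern is fixed. They show that the public information cost (PIC) of parity is at least $n(k-1)$. They deduce that 1-privacy requires randomness of entropy at least $\frac{k-2}{k}n$.

The best other results I know are the following. All citations are from memory.

- **Long inputs.** Blundo, De Santis, Persiano and Vaccaro [BDPV] found the exact randomness $n(k-1)(k-2)/2$ for modular addition when $t=k-2$. For general $t$ their bound has order $t^2/(k-t)$ per input bit. Exact three-player bounds also appear in [DPP].
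- **One-bit inputs, upper bound.** Kushilevitz and Mansour [KM] proved $\mathcal R(k,t,1)=O(t^2\log(2k/t))$.
- **One-bit inputs, lower bounds.** Gál and Rosén [GR] proved $\Omega(\log k)$ for $t\ge2$, and $\Omega(t\log(k/t))$ for a restricted class of protocols. Goyal, Ishai and Song [GIS] proved $\Omega(t^2)$, and also gave explicit and amortized protocols.
- **Protocols with error.** Rosén and Urrutia [RU] proved an $\Omega(kn)$ communication bound using a different information measure.

Even for $n=1$, these bounds on $\mathcal R$ leave a gap of a factor up to $\log k$.

### New results

None of the following theorems assumes obliviousness.

**Theorem 1 (exact bound).** Every $t$-private parity protocol needs private randomness of entropy at least
$$\frac{t(k-1)}{k-t}\,n .$$
This quantity equals $\mathcal R(k,t,n)$ if $t=1$, and also whenever $n/(k-t)$ is an integer that is at least $\log k$. In particular, $\mathcal R(k,1,n)=n$.

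**Theorem 2 (all parameters).** Put $\Lambda=\min\{n,\log\frac{2k}{k-t}\}$. For all $n\ge1$ and $2\le t\le k-2$,
$$\mathcal R(k,t,n)=\Theta\!\left(\frac{ntk}{k-t}+t\log k+t^2\Lambda\right),$$
with absolute constants. In particular,
$$\mathcal R(k,t,1)=\Theta(t^2+t\log k).$$

**Theorem 3 (PIC).** Let the input be uniform.

(a) Every zero-error parity protocol has $\mathsf{PIC}\ge n(k-1)$, and this is attained.

(b) Every halting protocol with error at most $\varepsilon\le1/2$ has $\mathsf{PIC}\ge(k-1)((1-\varepsilon)n-h_2(\varepsilon))$, where $h_2$ is binary entropy. The value $(k-1)(1-\varepsilon)n$ is attainable.

Theorems 1 and 3 sharpen and extend the two bounds of [KRU]. Theorem 2 closes the gap left by [KM, GR, GIS] by improving both the upper and the lower bound. For example, when $n=1$ and $t\approx\sqrt{\log k}$, the previous bounds were $\Omega(\log k)$ and $O(\log^2k)$, and the answer is $\Theta(\log^{3/2}k)$.

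## 2. The model and two lemmas

We use the asynchronous model of [KRU]. Players have independent private tapes $R_i$, a public tape $R^p$, and pairwise FIFO links. A player's current view determines what it sends and on which links it next waits. It writes its output once.

Each execution has finitely many messages, and every message is eventually read. This is how I interpret the requirement in [KRU] that no message remain in transit. A player may wait forever after producing its output. A protocol is *halting* if every player's program always terminates. Synchronous protocols with finitely many rounds are included, by treating silence as a special message.

The model has the following property.

> $(*)$ A player's run is determined by its input, its tapes, and the message sequences on its incoming links. Replacing these sequences by prefixes replaces the run by a prefix.

**Transcripts.** For a link $e=\{i,j\}$, let $M_e$ be the pair of message sequences sent in its two directions. The view of either endpoint determines $M_e$. Let $M=(M_e)_e$. For a set $L$ of links, let $M_L=(M_e)_{e\in L}$. For a set $S$ of players, $M_S$ consists of the $M_e$ for all links touching $S$. Write $M_i=M_{\{i\}}$.

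**Privacy.** A protocol is *$t$-private* if the following holds for every value of $R^p$ and every coalition $T$ with $|T|\le t$. Whenever $x_T=x'_T$ and $\sum x_i=\sum x'_i$, the joint view of $T$ has the same distribution on $x$ and on $x'$.

It is *strongly $t$-private* if the condition on the sums can be dropped when $k\notin T$. For $t=1$, this is the notion of [KRU].

Our lower bounds assume only $t$-privacy, and our protocols are strongly $t$-private. The theorems therefore hold for both notions. They also hold when every player must output the sum, since player $k$ can announce it.

**Randomness.** Public coins are free. In the randomness lower bounds we fix the public tape, which preserves correctness and privacy. If every execution reads at most $d$ private random bits, then on a fixed input each possible transcript has probability at least $2^{-d}$. Hence each input has at most $2^d$ possible transcripts.

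The first lemma is the usual cut-and-paste argument, adapted to players that may wait forever.

**Lemma 4.** Let $E,E'$ be executions on inputs $x,x'$ with the same public tape and the same value of $M_i$. Let $E''$ be the execution in which player $i$ takes its input and private tape from $E'$, and all other players take theirs from $E$.

(a) If the protocol computes parity with zero error and $i\ne k$, then $x_i=x'_i$. Thus $M_i$ determines $x_i$.

(b) If the protocol is halting, then $E''$ and $E$ have the same transcript.

*Proof.* We claim that, throughout $E''$, the sequence sent on each directed link is a prefix of the sequence sent there in $E$. While this holds, $(*)$ shows that each $j\ne i$ follows a prefix of its run in $E$, and that $i$ follows a prefix of its run in $E'$. Since $M_i$ is the same in $E$ and $E'$, the next message sent preserves the claim. The claim follows by induction.

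For (a), player $k$ must produce an output in $E''$. It follows a prefix of its run in $E$, so the two outputs agree. Correctness gives $x_i=x_i'$.

For (b), every player terminates in $E''$, so each of these prefixes is a complete run. ∎

Let $F=\{x:\sum_i x_i=0\}$. By Lemma 4(a), distinct inputs in $F$ have disjoint sets of possible transcripts. The next lemma shows that they nevertheless look identical locally.

**Lemma 5.** Consider a $t$-private protocol with $t\le k-2$. Let $A$ be a set of players and $L$ a set of links, with $|A|+|L|\le t$. For $x\in F$, the distribution of $(M_A,M_L)$ depends only on $x_A$.

*Proof.* Form a graph on the players outside $A$ by joining $i,j$ when $\{i,j\}\notin L$. This is a complete graph on $k-|A|$ vertices with at most $k-|A|-2$ edges removed, so it is connected.

Suppose $x,x'\in F$ differ only at the endpoints of an edge $\{i,j\}$ of this graph. Every link in $L$ has an endpoint outside $\{i,j\}$. Choose one such endpoint per link and add the players of $A$. The resulting coalition has size at most $t$, avoids $i$ and $j$, and sees $(M_A,M_L)$. By privacy, $(M_A,M_L)$ has the same distribution on $x$ and $x'$.

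Any two inputs in $F$ that agree on $A$ are joined by a sequence of such changes: take a spanning tree, and repeatedly correct a leaf using its neighbour and delete the leaf. ∎

## 3. The entropy bounds

We use **Shearer's inequality** [CGFS]: if a random set $L$ of indices, independent of $(Y_e)_e$, contains each index with probability at least $p$, then $\mathbb E_L H(Y_L)\ge pH(Y)$. By averaging, the same holds for conditional entropies.

### The lower bound in Theorem 1

Let $X$ be uniform, $Z=\sum X_i$, and $\rho=H(M\mid X)$. Both the entropy of the private tapes and the worst-case number of random bits are at least $\rho$. We may assume $\rho<\infty$.

By Lemma 4(a), $(M,Z)$ determines $X$. Therefore
$$H(M\mid Z)=H(X\mid Z)+H(M\mid X)=(k-1)n+\rho. \tag{1}$$

For a set $S$ of $t$ players, privacy gives $H(M_S\mid X_S,Z)=H(M_S\mid X)\le\rho$. Therefore
$$H(M_S\mid Z)\le H(X_S)+H(M_S\mid X_S,Z)\le tn+\rho. \tag{2}$$

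A uniformly random $t$-set $S$ touches any given link with probability $p$, where
$$1-p=\frac{(k-t)(k-t-1)}{k(k-1)}>0 .$$
Shearer's inequality, (1) and (2) give $p((k-1)n+\rho)\le tn+\rho$. Equivalently,
$$(1-p)\rho\ \ge\ (p(k-1)-t)\,n=\frac{t(k-t-1)}{k}\,n .$$
Dividing by $1-p$ yields $\rho\ge\frac{t(k-1)}{k-t}n$. ∎

### Proof of Theorem 3

Let $\Pi_i$ denote the messages read by player $i$, and let $R=(R_i)_i$. The definition in [KRU] is
$$\mathsf{PIC}=\sum_i I(X_{-i};\Pi_iR_{-i}\mid X_iR_iR^p).$$
The tapes are independent of $X$, and together with $X$ they determine the execution. Given $X_i$ and the tapes, $\Pi_i$ and $M_i$ determine each other. Hence
$$\mathsf{PIC}=\sum_iH(M_i\mid X_i,R,R^p).$$

Fix all tapes, so that $M$ is a function of $X$. Each link has two endpoints, so Shearer's inequality gives $\sum_iH(M_i)\ge2H(M)$. Independence of the inputs gives $\sum_iI(X_i;M)\le I(X;M)=H(M)$. Consequently,
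$$\sum_iH(M_i\mid X_i)\ \ge\ \sum_iH(M_i)-\sum_iI(X_i;M)\ \ge\ H(M)\ \ge\ \sum_{i<k}I(X_i;M). \tag{3}$$

(a) By Lemma 4(a), each term of the last sum equals $n$. Averaging over the tapes gives the bound. It is attained when everyone sends their input to player $k$.

(b) Let $\eta$ be the error probability for the fixed tapes. By Lemma 4(b), the inputs producing a given transcript form a product set. So the $X_i$ are independent given $M$.

For $i<k$, the pair $(M,X_{-i})$ determines the output, and hence a guess for $X_i$ with error probability $\eta$. Fano's inequality gives
$$H(X_i\mid M)=H(X_i\mid M,X_{-i})\le h_2(\eta)+\eta n .$$
Substitute this into (3) and average over the tapes, using that $h_2$ is concave and is increasing on $[0,1/2]$. This gives the lower bound.

For the upper bound, use the public tape to skip all communication with probability $\varepsilon$, and otherwise run the protocol from (a). ∎

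## 4. The term $t\log k$

We show that a low-degree polynomial vanishing on the transcripts of one input in $F$ must vanish on the transcripts of all of them. The argument is related to the classical rank bound for $t$-wise independent sample spaces [ABI].

The following rank estimate is known (see [KS]). I include a proof.

**Lemma 6.** Let $C\subseteq\{0,1\}^D$ have at least $2^m$ points, and let $0\le s\le m$ be integers. The real polynomials of degree at most $s$, viewed as functions on $C$, form a space of dimension at least $\sum_{j\le s}\binom mj$.

*Proof.* Order the monomials $y_I=\prod_{a\in I}y_a$ by the value of $\sum_{a\in I}2^a$. Let $\Delta$ consist of the sets $I$ for which $y_I$, as a function on $C$, is not a linear combination of earlier monomials. These monomials form a basis of $\mathbb R^C$, so $|\Delta|\ge2^m$.

If $I\notin\Delta$ and $a\notin I$, multiplying the relation for $y_I$ by $y_a$ expresses $y_{I\cup\{a\}}$ through earlier monomials. Thus $\Delta$ is closed under taking subsets. It suffices to count its members of size at most $s$.

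If $\Delta$ has a member of size at least $m$, its subsets suffice. Suppose next that $\Delta$ has at least $\binom mj$ members of size $j$, for some $s<j\le m$. The Kruskal–Katona theorem says that these contain at least $\binom mi$ distinct $i$-sets for every $i\le j$, which again suffices.

In the remaining case, $\Delta$ has at most $\sum_{j>s}\binom mj$ members of size greater than $s$. Subtracting from $2^m$ gives the claim. ∎

**Proposition 7.** If a $t$-private parity protocol uses $d$ random bits, then
$$2^d\ge\sum_{j\le\lfloor t/2\rfloor}\binom{n(k-1)}{j}.$$
In particular, $d\ge\frac t3\log\frac kt$ for $t\ge2$.

*Proof.* Let $C_x$ be the set of possible transcripts on input $x$, and let $C=\bigcup_{x\in F}C_x$. This is a disjoint union of nonempty finite sets, so $|C|\ge2^{n(k-1)}$. Encode the value of each link injectively in its own block of bits. This identifies $C$ with a subset of a Boolean cube.

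Let $P$ be a real polynomial of degree at most $s=\lfloor t/2\rfloor$. Each monomial of $P^2$ depends on at most $t$ links. By Lemma 5 with $A=\emptyset$, the expectation $\mathbb E[P(M)^2]$ is the same on all inputs in $F$.

If $P$ vanishes on $C_0$, this expectation is zero, so $P$ vanishes on all of $C$. Restriction to $C_0$ is therefore injective on the space of functions on $C$ of degree at most $s$. That space thus has dimension at most $|C_0|\le2^d$, and Lemma 6 gives the first claim.

For $t\ge2$ we have $t/3\le s\le t/2$. Hence
$$2^d\ge\binom{k-1}{s}\ge\Big(\frac{k-1}{s}\Big)^s\ge(k/t)^{t/3}.\qquad∎$$

## 5. The term $t^2\Lambda$

We treat the links of a player as a secret sharing of its input, and expose the players one at a time. As I recall it, this is the strategy behind the $\Omega(t^2)$ bound of [GIS]. The extra factor $\Lambda$ comes from the following Plotkin-type inequality. Related spectral arguments appear in [Fr, BGK].

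**Lemma 8.** Let $N\ge2$ and $u<m$. Suppose $\mu_1,\dots,\mu_N$ are distributions on $[q]^m$ with pairwise disjoint supports, and that they have the same marginal on every set of $u$ coordinates. Then $q\ge2$ and
$$\frac1q\le\frac1N+\frac{m-u-1}{m}.$$

*Proof.* Disjointness forces $q\ge2$. The inequality is trivial if $q\ge N$, so assume $q<N$.

Regard the distributions as vectors with the Euclidean norm. Put
$$\nu_z=\mu_z-\frac1N\sum_w\mu_w,\qquad W=\sum_z\|\mu_z\|^2 .$$
Then $\sum_z\|\nu_z\|^2\le W$.

Let $E_j$ be the operator that averages over coordinate $j$. The $E_j$ are commuting orthogonal projections. By the hypothesis on marginals, the product of any $m-u$ distinct ones annihilates $\nu_z$. So $\nu_z$ has components only in joint eigenspaces where at most $m-u-1$ of the $E_j$ have eigenvalue 1. It follows that
$$\sum_j\sum_z\|E_j\nu_z\|^2\le(m-u-1)W. \tag{4}$$

A line in direction $j$ has $q$ points, so it meets at most $q$ of the supports. Pointwise Cauchy–Schwarz therefore gives $\|\sum_zE_j\mu_z\|^2\le q\sum_z\|E_j\mu_z\|^2$. Since $\mu_z$ is nonnegative, we also have $\|E_j\mu_z\|^2\ge\|\mu_z\|^2/q$. Hence
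$$\sum_z\|E_j\nu_z\|^2=\sum_z\|E_j\mu_z\|^2-\frac1N\Big\|\sum_zE_j\mu_z\Big\|^2\ge\Big(1-\frac qN\Big)\frac Wq .$$
Sum over $j$ and compare with (4). ∎

**Proposition 9.** If a $t$-private parity protocol uses $d$ random bits, then $d\ge t^2\Lambda/32$.

*Proof.* Put $g=k-1-t\ge1$ and
$$q_u=\max\left\{2,\ \Big(2^{-n}+\frac{g-1}{g+u}\Big)^{-1}\right\}.$$
Start with the set $C_0$ of possible transcripts on the all-zero input. We fix link values one at a time and discard inconsistent transcripts, always leaving at least one.

There are stages $a=0,\dots,t-1$. At the start of stage $a$, exactly the links touching $A=\{1,\dots,a\}$ are fixed. Let $i=a+1$. For $z\in\mathbb F_2^n$, let $x^z\in F$ have value $z$ at players $i$ and $k$, and zero elsewhere.

The stage has steps $u=t-a,\ t-a-1,\dots,1$, each fixing one more link of player $i$. Before step $u$, a set $L$ of $t-a-u$ links has been fixed during this stage, and $g+u$ links of $i$ remain unfixed. Let $\mathcal E$ be the event that $(M_A,M_L)$ takes the chosen values.

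By Lemma 5, $\mathcal E$ has the same positive probability on every $x^z$. Let $\mu_z$ be the distribution of the unfixed links of $i$ on input $x^z$, conditioned on $\mathcal E$. Then:

- The $\mu_z$ have the same marginals on any $u$ links, by Lemma 5 and $|A|+|L|+u=t$.
- Their supports are disjoint, by Lemma 4(a).

Since $u\ge1$, the set of possible values of each link does not depend on $z$. Apply Lemma 8 with $N=2^n$, $m=g+u$, and $q$ the largest size of these sets. It shows that some unfixed link of $i$ takes at least $q_u$ values among the surviving transcripts. Fix it to the value that occurs in the fewest of them. The number of survivors shrinks by a factor of at least $q_u$.

At the end of the stage, fix the remaining links of $i$ according to any survivor. After all stages a transcript survives, so
$$d\ge\log|C_0|\ge\sum_{u=1}^t(t-u+1)\log q_u. \tag{5}$$

For $u\ge t/2$,
$$\frac{g-1}{g+u}\le\frac{g+1}{g+u+2}\le\frac{2(k-t)}k\le4\cdot2^{-\Lambda}.$$
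Also $2^{-n}\le2^{-\Lambda}$. Thus $\log q_u\ge\max\{1,\Lambda-3\}\ge\Lambda/4$ for these $u$. Their coefficients in (5) sum to at least $t^2/8$. ∎

**The lower bound in Theorem 2.** Section 3 gives $ntk/(k-t)\le\frac32d$. Proposition 9 gives $t^2\Lambda\le32d$. Since $\Lambda\ge1$, Propositions 7 and 9 together give
$$t\log k\le t\log(k/t)+t^2\le35d .$$
Adding these three inequalities proves the bound. ∎

## 6. Matching protocols

For the protocols with general $t$, we prove privacy by a translation argument. Fix a coalition $T$ and inputs $x,x'$ that agree on $T$, with equal sums if $k\in T$. We exhibit a translation of the random bits of the players outside $T$ that turns each execution on $x$ into an execution on $x'$ with the same view for $T$. Translations preserve the uniform distribution, so this proves strong privacy.

### 6.1 Equality in Theorem 1

The two protocols in this subsection are standard. What is new is their optimality for general $k$ and $t$.

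For $t=1$, player $k$ sends a uniform $n$-bit pad to player 1. Each player $i<k$ adds its input and forwards the result to player $i+1$. Player $k$ removes the pad and adds $x_k$. Each player $i<k$ sees a uniform string, and player $k$ learns only the sum. The protocol uses $n$ random bits.

For general $t$ we use packed secret sharing [FY]. Let $n=(k-t)b$ with $2^b\ge k$, and fix distinct $\alpha_1,\dots,\alpha_k\in\mathbb F_{2^b}$.

1. Each player $i<k$ forms a polynomial $f_i$ of degree less than $k$. Its top $k-t$ coefficients are the blocks of $x_i$, and its bottom $t$ coefficients are uniform. The player sends $f_i(\alpha_j)$ to each player $j$.
2. Each player $j$ sends $f(\alpha_j)$ to player $k$, where $f=\sum_{i<k}f_i$.
3. Player $k$ interpolates $f$, reads off its top coefficients, and adds $x_k$.

This uses $(k-1)tb=\frac{t(k-1)}{k-t}n$ random bits.

For privacy, choose $T'\supseteq T$ of size $t$. Let $g_\delta$ be the unique polynomial of degree less than $k$ that has top coefficients $\delta$ and vanishes at $\alpha_j$ for all $j\in T'$. It depends linearly on $\delta$.

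Replace each $f_i$ by $f_i+g_{x_i+x'_i}$. This changes neither the polynomials of the members of $T$ nor the shares they receive. If $k\in T$, then $\sum_{i<k}(x_i+x_i')=0$, so $f$ and the messages of step 2 are also unchanged. This completes the proof of Theorem 1. ∎

### 6.2 The upper bound in Theorem 2

As in [KM], several players act as dealers and supply masks for a running sum. We save randomness in two ways. Each dealer's masks may fail against some coalitions, provided that enough dealers succeed against each coalition. In addition, short masks are combined into $n$-bit masks by a linear code.

**The protocol.** Players $1,\dots,m$ are dealers. For each dealer $a$, fix matrices
$$G_a\in\mathbb F_2^{n\times b},\qquad B_{a,j}\in\mathbb F_2^{b\times\ell}\quad(1\le j<k),$$
and put $B_{a,0}=B_{a,k}=0$. These matrices are part of the protocol's description.

1. Dealer $a$ draws a uniform seed $z_a\in\mathbb F_2^\ell$. It sends $c_{a,i}=(B_{a,i}+B_{a,i-1})z_a$ to each player $i$.
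2. Starting from $y_0=0$, player $i$ computes $y_i=y_{i-1}+x_i+\sum_aG_ac_{a,i}$. It sends $y_i$ to player $i+1$, or outputs it if $i=k$.

The protocol uses $m\ell$ random bits. It is correct because $B_{a,k}=0$ and
$$y_j=\sum_{i\le j}x_i+\sum_aG_aB_{a,j}z_a .$$

For a coalition $T$, let $J(T)=\{1\le j<k: j\in T\text{ or }j+1\in T\}$. Call dealer $a$ *good for $T$* if $a\notin T$ and the map
$$z\mapsto(B_{a,j}z)_{j\in J(T)} \tag{6}$$
is surjective. A dealer that is good for $T$ is good for every subset of $T$.

**Lemma 10.** Suppose that, for every $t$-set $T$, the columns of the matrices $G_a$ of the good dealers span $\mathbb F_2^n$. Then the protocol is strongly $t$-private.

*Proof.* Fix $T,x,x'$ as at the start of this section, and put $\delta_j=\sum_{i\le j}(x_i+x'_i)$. Then $\delta_0=0$, and $\delta_i=\delta_{i-1}$ for $i\in T$. If $k\in T$, then also $\delta_k=0$.

By the spanning hypothesis, there are matrices $D_a$ with $\sum_{a\text{ good}}G_aD_a=I_n$. For each good $a$, use the surjectivity of (6) to choose $w_a$ with
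$$B_{a,j}w_a=D_a\delta_j\qquad(j\in J(T)).$$
This equation also holds for $j=0$, and for $j=k$ if $k\in T$. Put $w_a=0$ for all other dealers.

Replace $x$ by $x'$ and each $z_a$ by $z_a+w_a$. The seeds held by $T$ are unchanged. Let $i\in T$. For a good dealer $a$, the message $c_{a,i}$ changes by $D_a(\delta_i+\delta_{i-1})=0$, and the other dealers' messages do not change. The message $y_{i-1}$ changes by
$$\delta_{i-1}+\sum_{a\text{ good}}G_aD_a\delta_{i-1}=0 .$$
So the view of $T$ is unchanged. ∎

**Choosing the $G_a$.** Given $1\le h\le m$, we can make the columns of every $h$ of the matrices $G_a$ span $\mathbb F_2^n$, provided that
$$b=n\qquad\text{or}\qquad bh\ge n+\log\binom mh. \tag{7}$$
If $b=n$, take identity matrices. Otherwise choose them uniformly at random. The probability that some nonzero linear functional annihilates some $h$ of them is at most $\binom mh(2^n-1)2^{-bh}<1$.

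**Case $t\le k/3$.** Take
$$m=3t,\qquad h=t,\qquad b=\lceil n/t\rceil+3,\qquad \ell=2tb+\lceil\log k\rceil+4 .$$
Then (7) holds. Choose the $B_{a,j}$, for $1\le j<k$, independently and uniformly.

Fix a $t$-set $T$. The matrix of (6) has at most $2tb$ rows, so it fails to be surjective with probability at most $2^{2tb-\ell}\le1/(16k)$. These failures are independent across dealers. The probability that at least $t$ dealers fail is therefore at most
$$\binom{3t}{t}(16k)^{-t}\le(2k)^{-t}.$$

There are at most $k^t$ sets $T$. So some choice of matrices has fewer than $t$ failures for every $T$. Fix such a choice. At most $t$ dealers belong to $T$, so at least $t$ dealers are good, and Lemma 10 applies. The number of random bits is
$$3t\ell\le3t(2n+8t+\log k+5)=O(nt+t^2+t\log k).$$

**Case $t>k/3$.** Take
$$m=k,\qquad h=k-t,\qquad b=\min\left\{n,\Big\lceil\frac n{k-t}+\log\frac{ek}{k-t}\Big\rceil\right\},\qquad \ell=(k-1)b .$$
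Condition (7) holds because $\binom kh\le(ek/h)^h$.

Let $B_{a,j}$ select the $j$-th block of $b$ bits of the seed. Then every dealer outside $T$ is good, so Lemma 10 applies. Since $b\le\frac n{k-t}+3\Lambda$ and $k<3t$, the number of random bits is at most
$$k^2b\le\frac{3ntk}{k-t}+27t^2\Lambda .$$

Both cases are within the bound of Theorem 2, which completes its proof. ∎

**Scope.** The lower bound of Theorem 1 holds for Shannon entropy. Theorem 2 concerns the worst-case number of random bits, the measure used in [KM, GR, GIS]. Its protocols are perfectly correct and perfectly private, but their fixed matrices are obtained non-explicitly, as in [KM].
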